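\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{z}}

\title{Weighted EF1 Allocations for Chores by a Direct Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Wu, Zhang and Zhou that the reversed weighted picking sequence allocates indivisible chores in a way that is \emph{weighted envy-free up to one item} (WEF1).
We prove it by a short induction that needs no lemma: subtract the cost of the first pick from all costs of the agent who makes it, and delete that item.
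The same induction characterizes the picking sequences that guarantee WEF$(x,y)$.
By a separate argument, we also give a short proof of their second result, that WEF1 and Pareto optimal allocations of bi-valued chores can be found in polynomial time.
\end{abstract}

\section{Introduction}

When $m$ indivisible chores are divided among $n$ agents with additive costs, some envy may be unavoidable.
The usual substitute for envy-freeness is \emph{envy-freeness up to one item} (EF1)~\cite{LMMS04,Budish11}, under which an agent may discard one of her chores before comparing bundles.
For agents with equal obligations, round-robin is EF1 for a simple reason: each pick of one agent, except her last, can be paired with the next pick of the other agent~\cite{ACIW22}.

\paragraph{Weighted Setting.}
If each agent $i$ has a weight $w_i$, bundles are compared per unit of weight.
Agents then pick at different rates, and the pairing is lost.
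Chakraborty et al.~\cite{CISZ21} defined WEF1 and achieved it for goods with a weighted picking sequence.
The main theorem of Wu, Zhang and Zhou~\cite{WZZ} says that the same sequence, run backwards, achieves WEF1 for chores.
Their proof, which builds on Li et al.~\cite{LLW22}, spreads the picks over continuous time and compares two integrals.
Springer et al.~\cite{SHY24} independently obtained WEF1 allocations of chores with a related procedure, analyzed through an invariant and auxiliary lemmas.
For goods, Manurangsi et al.~\cite{MSY25} later replaced the integrals by Abel summation.
For chores, the continuous argument is still the one used in the recent work of Teh~\cite{Teh26}.

\paragraph{Efficiency.}
A picking sequence need not produce a \emph{Pareto optimal} (PO) allocation.
When costs take only two values, Garg et al.~\cite{GMQ22} and Ebadian et al.~\cite{EPS22} compute EF1 and PO allocations in polynomial time, and Wu et al.~\cite{WZZ} extend this to arbitrary weights.
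The weighted proof sorts the agents into a hierarchy of groups and maintains six invariants.

\subsection{Our Contribution}

The theorems in this paper are due to Wu et al.~\cite{WZZ}; our contribution is to simplify their proofs.
We begin with their main theorem.

\smallskip\noindent
{\bf Result 1} (Theorem~\ref{thm:main}){\bf .}
{\em For all positive weights and additive costs, and however ties are broken, the reversed weighted picking sequence returns a WEF1 allocation in polynomial time.}
\smallskip

The first agent to pick takes her cheapest item, of cost $\delta$ say.
We split her cost function into a constant $\delta$ per item and a non-negative remainder.
Under the remainder her first pick is free, so fairness follows by induction.
Under the constant, the WEF1 inequality is exactly the rule that gave her the first pick.

The proofs in~\cite{WZZ,MSY25} fix two agents, index their picks, establish how the two lists interleave, and convert this into a comparison of costs by integration or Abel summation.
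Our proof has none of these steps.
It examines a single pick, and its induction hypothesis is WEF1 itself.
Splitting off a constant and recursing is the \emph{local-ratio} idea of Bar-Yehuda and Even~\cite{BE85}; we are not aware of an earlier use of it for this theorem.
It also gives the characterization of WEF$(x,y)$ picking sequences (Theorem~\ref{thm:xy}).

\smallskip\noindent
{\bf Result 2} (Theorem~\ref{thm:bi}){\bf .}
{\em Every bi-valued instance has a WEF1 and PO allocation, and one can be found in polynomial time.}
\smallskip

Here we keep the plan of~\cite{GMQ22,EPS22,WZZ}: balance an initial allocation, raise prices, and move items from the big spender to the least spender.
The simplification is to record only \emph{how many} high-priced items each agent holds, and to choose the items at the end.
No item then has to be returned through an intermediate agent, and two inequalities replace the groups and most of the invariants.
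The number of arithmetic operations is also independent of the ratio $k$ of the two costs, whereas the first phase in~\cite{WZZ} is bounded by $O(kn^2m^2)$.
We do not revisit the third result of~\cite{WZZ}, on the price of fairness.

\subsection{Other Related Works}

For goods, the picking sequences that guarantee WEF1 and WEF$(x,y)$ are characterized in~\cite{CSS21,CSS22}.
Teh~\cite{Teh26} and Lin et al.~\cite{LLTZ26} compute WEF1 allocations for mixtures of goods and chores, and both use the reversed sequence as a subroutine.
Mahara~\cite{Mahara25} proves with a fixed-point argument that WEF1 and PO allocations exist for all additive chores; his algorithm is polynomial for constant $n$.
For unweighted bi-valued chores, Chaudhury et al.~\cite{CGMM22} sketch a shorter convergence argument whose bound depends on $1/(k-1)$.
Suksompong~\cite{Suk25} surveys the weighted setting.

\section{Preliminaries}

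An instance has a set $N$ of $n$ agents and a set $M$ of $m$ items.
Agent $i$ has a weight $w_i>0$ and a cost $c_i(e)\ge 0$ for each item $e$, and $c_i(X)=\sum_{e\in X}c_i(e)$ for $X\subseteq M$.
No normalization is assumed.
We write $\bc=(c_1,\dots,c_n)$, and abbreviate $X\cup\{e\}$ to $X+e$ and $X\setminus\{e\}$ to $X-e$.
An \emph{allocation} $\bX=(X_1,\dots,X_n)$ partitions $M$ into possibly empty bundles.
Running times count arithmetic operations and comparisons; on rational inputs all numbers that occur have polynomial length.

\begin{definition}[WEF1]
We call $\bX$ \emph{WEF1} if, whenever $i\ne j$ and $X_i\neq\emptyset$, some $e\in X_i$ satisfies
\[
\frac{c_i(X_i-e)}{w_i}\le\frac{c_i(X_j)}{w_j}.
\]
\end{definition}

\begin{definition}[PO]
We call $\bX$ \emph{PO} if every allocation that lowers the cost of some agent raises the cost of another.
\end{definition}

\section{Weighted EF1 for Chores}

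In this section we recall the algorithm of~\cite{WZZ}, prove that it is correct, and then apply the proof to other picking sequences.

\subsection{Reversed Weighted Picking Sequence}

\paragraph{The Algorithm.}
Turns $1,\dots,m$ are handed out one at a time, each to an agent who so far has the fewest turns per unit of weight.
The turns are then played from $m$ down to $1$.

\begin{algorithm}[htbp]
\caption{Reversed Weighted Picking Sequence~\cite{WZZ}}\label{alg:rwps}
set $s_i\gets 0$ and $X_i\gets\emptyset$ for every agent $i$\;
\For{$t=1,\dots,m$}{
choose an agent $i$ with smallest $s_i$; set $\sigma(t)\gets i$ and $s_i\gets s_i+1/w_i$\;
}
\For{$t=m,\dots,1$}{
agent $\sigma(t)$ adds to her bundle a remaining item that costs her least\;
}
\Return $\bX$\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:rwps} runs in polynomial time, and its output is WEF1 however ties are broken.
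\end{theorem}

\paragraph{Inductive Perspective.}
Wu et al.\ set induction aside because the allocation reached partway through the picks need not be WEF1.
That observation rules out deleting the last pick.
We delete the first one instead.

\begin{example}
Take weights $1/3$ and $2/3$, and items $e_1,e_2,e_3$ that cost both agents $2,3,4$.
With $\sigma=(1,2,2)$, agent $2$ picks $e_1$ and $e_2$, and then agent $1$ picks $e_3$.
Deleting the last pick leaves $(\emptyset,\{e_1,e_2\})$, which is not WEF1.
Deleting the first pick leaves $(\{e_3\},\{e_2\})$, which is an output of the algorithm on $\{e_2,e_3\}$.
It is still an output if agent $2$ lowers her three costs to $0,1,2$, and then the deleted item is free for her.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $m$, for all cost functions at once.
The case $m=0$ is trivial.
For $m\ge1$, let $\bX$ be an output, let $i=\sigma(m)$ be the first agent to pick, and let $f$ be her first pick.
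Put $\delta=c_i(f)\ge 0$.
Define $\bc'$ by setting $c'_i(e)=c_i(e)-\delta$ for all $e\in M$ and leaving the other agents' costs alone.
Since $f$ is a cheapest item for $i$, these costs are non-negative, and $c'_i(f)=0$.

\emph{Delete $f$.}
Every agent ranks the items in the same way under $\bc'$ as under $\bc$.
So turns $m-1,\dots,1$ form a run of the algorithm on $M-f$ with costs $\bc'$.
By induction, $\bX$ without $f$ is WEF1 under $\bc'$.

\emph{Restore $f$.}
Giving $f$ to $i$ costs her nothing, and it can only make her bundle more costly in the eyes of the others.
So $\bX$ is WEF1 under $\bc'$.

\emph{Restore $\delta$.}
Only agent $i$ has different costs under $\bc$, so only her comparisons need checking.
For each $j\ne i$ we have, for some $e\in X_i$,
\begin{equation}\label{eq:two}
\frac{c'_i(X_i-e)}{w_i}\le\frac{c'_i(X_j)}{w_j}
\qquad\text{and}\qquad
\frac{|X_i|-1}{w_i}\le\frac{|X_j|}{w_j}.
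\end{equation}
The first inequality is WEF1 under $\bc'$.
The second says that $s_i\le s_j$ when turn $m$ was handed to $i$.
Adding $\delta$ times the second to the first gives $c_i(X_i-e)/w_i\le c_i(X_j)/w_j$.
Hence $\bX$ is WEF1 under $\bc$.

Once each agent has sorted the items, both loops take $O(nm)$ time, as each sorted list is scanned once.
\end{proof}

\paragraph{Remark: Relation to Earlier Proofs.}
Unrolling the induction produces a non-negative combination of counting inequalities, one for each turn of the agent.
The arguments of~\cite{WZZ,MSY25} rest on counting inequalities of the same kind.
The gain is that the combination never has to be written down or verified.

\subsection{General Picking Sequences}

The second loop of Algorithm~\ref{alg:rwps} can be run with any sequence $\sigma\in N^m$; we call this \emph{playing $\sigma$ in reverse}.
Let $s_i(t)=|\{t'\le t:\sigma(t')=i\}|/w_i$.

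\begin{definition}[WEF$(x,y)$~\cite{CSS22,WZZ}]
Let $x,y\in[0,1]$.
We call $\bX$ \emph{WEF$(x,y)$} if, whenever $i\ne j$ and $X_i\ne\emptyset$, some $e\in X_i$ satisfies
\[
\frac{c_i(X_i)-x\,c_i(e)}{w_i}\le\frac{c_i(X_j)+y\,c_i(e)}{w_j}.
\]
\end{definition}

\begin{theorem}\label{thm:xy}
Playing $\sigma$ in reverse guarantees WEF$(x,y)$ for all costs if and only if
\begin{equation}\label{eq:prefix}
s_i(t)-\frac{x}{w_i}\le s_j(t)+\frac{y}{w_j}\qquad\text{for all $t\le m$ and $i\neq j$.}
\end{equation}
\end{theorem}

\begin{proof}
Suppose that~\eqref{eq:prefix} holds.
It is inherited by $(\sigma(1),\dots,\sigma(m-1))$, so deleting and restoring $f$ as above shows that $\bX$ is WEF$(x,y)$ under $\bc'$.
In the last step, replace~\eqref{eq:two} by
\[
\frac{c'_i(X_i)-x\,c'_i(e)}{w_i}\le\frac{c'_i(X_j)+y\,c'_i(e)}{w_j}
\qquad\text{and}\qquad
\frac{|X_i|-x}{w_i}\le\frac{|X_j|+y}{w_j},
\]
where the second inequality is~\eqref{eq:prefix} at $t=m$.
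Adding $\delta$ times the second to the first completes the induction.

For the converse we use the instance of~\cite{WZZ}, in which $t$ items cost $1$ for everyone and the rest cost $0$.
The unit items are picked in turns $t,\dots,1$, so $c_i(X_h)/w_h=s_h(t)$ for all $i,h$.
If $X_i\neq\emptyset$, then WEF$(x,y)$ and $c_i(e)\le1$ give~\eqref{eq:prefix}.
If $X_i=\emptyset$, then $s_i(t)=0$ and~\eqref{eq:prefix} is trivial.
\end{proof}

\section{WEF1 and PO for Bi-valued Instances}

We now turn to the second result of~\cite{WZZ}, which adds efficiency for a restricted class of costs.

\begin{definition}[Bi-valued Instances]
An instance is \emph{bi-valued} if the numbers $c_i(e)$, over all $i\in N$ and $e\in M$, take at most two values.
\end{definition}

\begin{theorem}\label{thm:bi}
A WEF1 and PO allocation of a bi-valued instance can be computed in polynomial time.
\end{theorem}

Suppose first that all positive costs are equal.
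Run Algorithm~\ref{alg:rwps} on the items that are free for nobody, and give every other item to an agent for whom it is free.
The free items preserve WEF1, as in the step that restores $f$.
The result minimizes $\sum_i c_i(X_i)$, so it is PO.

From now on we may therefore scale the two values to $1$ and $k$, for a real number $k>1$.
An item is \emph{small} for $i$ if it costs her $1$.
Let $M^-$ be the set of items that are small for at least one agent.

\subsection{Base Allocation and States}

\paragraph{The Base Allocation.}
Among the partitions $(A_1,\dots,A_n)$ of $M^-$ in which every item is small for its owner, fix one that minimizes
\[
\Phi=\sum_{i\in N}\frac{a_i(a_i-1)}{2w_i},\qquad\text{where } a_i=|A_i|.
\]
We find it by a standard load-balancing reduction (see~\cite{HLLT06}).
Give agent $i$ seats of cost $0,1/w_i,\dots,(m-1)/w_i$, and join each item to all seats of the agents for whom it is small.
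The $a_i$ cheapest seats of $i$ cost $a_i(a_i-1)/(2w_i)$ in total, so a cheapest matching that covers $M^-$ minimizes $\Phi$.
In a bipartite graph, a minimum-cost matching covering one side can be found in strongly polynomial time whenever such a matching exists~\cite{Munkres57}.
This is the only outside result we use.

Draw an arc $i\to j$ if some item of $A_i$ is small for $j$.
This graph never changes.
Let $R(i)$ consist of $i$ and all agents reachable from $i$.
A set of agents is \emph{closed} if no arc leaves it.

\begin{lemma}\label{lem:base}
If $j\in R(i)$, then $(a_i-1)/w_i\le a_j/w_j$.
\end{lemma}

\begin{proof}
This is clear if $j=i$.
Otherwise take a simple path from $i$ to $j$, and pass along each arc an item that is small for its recipient.
Then $a_i$ drops by one, $a_j$ grows by one, and the other sizes stay the same.
So $\Phi$ changes by $a_j/w_j-(a_i-1)/w_i$, which is non-negative by minimality.
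\end{proof}

\begin{definition}[State]
A \emph{state} $(S,\bz)$ consists of a closed set $S$ of \emph{raised} agents and integers $z_1,\dots,z_n\ge0$ such that
\begin{equation}\label{eq:state}
z_i\le a_i\quad\text{for all } i\in S,
\qquad\text{and}\qquad
\sum_{i\in N}z_i=m-\sum_{i\notin S}a_i .
\end{equation}
\end{definition}

\paragraph{Prices and Spending.}
In a state, the items of $\bigcup_{i\notin S}A_i$ have price $p(e)=1$.
The other items, of which there are $\sum_i z_i$, have price $p(e)=k$.
To \emph{realize} the state as an allocation $\bX$, first give each raised agent $i$ any $z_i$ items of $A_i$.
Then give each unraised agent $i$ all of $A_i$, together with any $z_i$ of the remaining items of price $k$.
By~\eqref{eq:state} this is possible and allocates every item.
Define
\[
P_i=\begin{cases}kz_i/w_i& \text{if } i\in S,\\ (a_i+kz_i)/w_i& \text{if } i\notin S,\end{cases}
\qquad\qquad
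Q_i=\begin{cases}P_i-k/w_i& \text{if } z_i>0,\\ P_i-1/w_i& \text{if } z_i=0.\end{cases}
\]
Thus $P_i=p(X_i)/w_i$.
If $X_i\ne\emptyset$, then $Q_i=p(X_i-e)/w_i$ for a highest-priced item $e\in X_i$.
The next lemma is the usual price certificate, which goes back to Barman et al.~\cite{BKV18}.

\begin{lemma}\label{lem:cert}
If a state has $\max_i Q_i\le\min_i P_i$, then each of its realizations $\bX$ is WEF1 and PO.
\end{lemma}

\begin{proof}
Let $\lambda_i=k$ for $i\in S$ and $\lambda_i=1$ for $i\notin S$.
We claim that $\lambda_ic_i(e)\ge p(e)$ for all $i$ and $e$, with equality if $e\in X_i$.
\begin{itemize}
\item If $i\in S$, then $\lambda_ic_i(e)\ge k\ge p(e)$, and the items of $X_i\subseteq A_i$ have cost $1$ and price $k$.
\item If $i\notin S$, then an item of price $k$ lies outside $M^-$ or in some $A_j$ with $j\in S$. As $S$ is closed, it costs her $k$ in both cases. An item of price $1$ costs her at least $1$, and if it is in $X_i$, then it is in $A_i$ and costs her exactly $1$.
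\end{itemize}
So every allocation $\mathbf{Y}$ has $\sum_i\lambda_ic_i(Y_i)\ge p(M)=\sum_i\lambda_ic_i(X_i)$, and $\bX$ is PO.
For a highest-priced item $e\in X_i$ and any $j$, we get $\lambda_ic_i(X_i-e)/w_i=Q_i\le P_j\le\lambda_ic_i(X_j)/w_j$.
Hence $\bX$ is WEF1.
\end{proof}

\subsection{The Algorithm and Its Invariant}

Algorithm~\ref{alg:bi} searches for a state to which Lemma~\ref{lem:cert} applies.
In each round, the big spender $b$ passes an item of price $k$ to the least spender $l$.
If she has no such item, she is raised together with everyone she can reach.

\begin{algorithm}[htbp]
\caption{WEF1 and PO for Costs in $\{1,k\}$}\label{alg:bi}
compute the base allocation; set $S\gets\emptyset$ and $\bz\gets(m-|M^-|,0,\dots,0)$\;
\While{$\max_i Q_i>\min_i P_i$}{
choose $b$ with largest $Q_b$, breaking ties in favor of agents with $z_b>0$\;
choose $l$ with smallest $P_l$\;
\eIf{$z_b>0$}{
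(\emph{transfer}) set $z_b\gets z_b-1$ and $z_l\gets z_l+1$\;
}{
(\emph{raise}) set $z_j\gets a_j$ for all $j\in R(b)\setminus S$, and then $S\gets S\cup R(b)$\;
}
}
\Return a realization of $(S,\bz)$\;
\end{algorithm}

\begin{invariant}\label{inv}
The pair $(S,\bz)$ is a state, and every $j\in S$ satisfies
\[
\text{\rm (a)}\quad \frac{a_i-1}{w_i}\le\frac{a_j}{w_j}\ \text{ for all } i\notin S,
\qquad\qquad
\text{\rm (b)}\quad Q_i\le \frac{k\,a_j}{w_j}\ \text{ for all } i\in N.
\]
\end{invariant}

\begin{lemma}\label{lem:inv}
Invariant~\ref{inv} holds throughout Algorithm~\ref{alg:bi}.
\end{lemma}

\begin{proof}
It holds at the start, when $S=\emptyset$.
Suppose that it holds before a round, and let primes denote values after the round.

\emph{Transfer.}
Since $Q_b>P_l>Q_l$, we have $b\ne l$.
Only these two agents are affected, and
\begin{equation}\label{eq:transfer}
Q'_b<P'_b=Q_b,\qquad\qquad Q'_l=P_l<P'_l .
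\end{equation}
So $\max_iQ_i$ does not increase, which preserves (b).
Condition (a) is untouched.
If $l\in S$, then (b) gives $kz_l/w_l=P_l<Q_b\le ka_l/w_l$.
Hence $z_l+1\le a_l$, and~\eqref{eq:state} is preserved.

\emph{Raise.}
Let $\theta=Q_b>P_l\ge0$.
We have $b\notin S$, because a raised agent with $z_b=0$ would have $Q_b<0$.
So $\theta=(a_b-1)/w_b$.
The set $S'=S\cup R(b)$ is closed, and (a) and Lemma~\ref{lem:base} give
\begin{equation}\label{eq:theta}
\theta\le a_j/w_j\qquad\text{for all } j\in S'.
\end{equation}
An unraised agent $i$ has $Q_i=(a_i-1)/w_i$ if $z_i=0$, and $Q_i\ge a_i/w_i$ if $z_i>0$.
In both cases $(a_i-1)/w_i\le Q_i\le\theta$, so (a) for $S'$ follows from~\eqref{eq:theta}.

Now let $j\in S'\setminus S$.
If $z_j>0$, then $Q_j\ge a_j/w_j\ge\theta$, and $j$ would have been preferred to $b$.
So $z_j=0$, and raising $j$ adds $a_j$ to both sides of the equation in~\eqref{eq:state}.
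Thus $(S',\bz')$ is a state.
By~\eqref{eq:theta} we have $a_j>0$, so $Q'_j=k(a_j-1)/w_j=kQ_j\le k\theta$.
Every agent $i$ who is not newly raised has $Q'_i=Q_i\le\theta\le k\theta$.
So (b) also follows from~\eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
By Lemmas~\ref{lem:cert} and~\ref{lem:inv}, only the running time remains.
Each raise adds $b$ to $S$, so there are at most $n$ raises.
Consider a block of consecutive transfers.
By~\eqref{eq:transfer} and $Q_b>P_l$, the value $\min_iP_i$ never decreases during the block, and an agent $l$ who has just received an item has $Q_l\le\min_iP_i$.
A giver has $Q_b>\min_iP_i$, so within the block nobody gives after receiving.
The length of the block is therefore at most the value of $\sum_i z_i$ at its start, which is at most $m$.
In total there are at most $n+(n+1)m$ rounds, and each takes polynomial time.
\end{proof}

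\section{Conclusion}

The reversed weighted picking sequence is WEF1 because a constant shift makes its first pick free, and the rule that assigns this pick is the WEF1 inequality for constant costs.
For bi-valued costs, tracking numbers of items instead of the items themselves removes most of the analysis of the market algorithm.
It would be interesting to know whether similar ideas shorten the recent proofs for mixtures of goods and chores~\cite{Teh26,LLTZ26}, which first merge items into bundles.

\end{document}
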